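# Collision-induced breakage with kernels of arbitrary growth: existence, an Osgood criterion, uniqueness and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giri and Laurençot constructed mass-conserving solutions of the collision-induced breakage equation for the kernels $x^\alpha y^\beta+x^\beta y^\alpha$ with $0\le\alpha\le\beta\le1$. We prove existence for general kernels, with no growth restriction at infinity and no superlinear moment of the initial datum. Infinitely many fragments and some mass transfer are allowed. The solution is global under an Osgood condition at the origin, and this condition is sharp. In the range considered by Giri and Laurençot, we show that mass-conserving solutions are unique without additional moments, except when $\alpha=\beta=1$. In that case uniqueness holds if the $x\log x$ moment is finite, and can fail otherwise.

## 1. Introduction

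### 1.1. Setting

We study
$$
\partial_tf(z)=\frac12\iint b(z,x,y)K(x,y)f(x)f(y)\,dx\,dy-f(z)\int K(z,y)f(y)\,dy .\tag{1}
$$
Sizes range over $(0,\infty)$, and **we always write $s=x+y$**. The functions $K,b\ge0$ are measurable and symmetric in $(x,y)$, with $b=0$ for $z>s$ and $\int zb\,dz=s$.

Let $X_m=L^1((0,\infty),x^m dx)$, with norm $\|\cdot\|_m$, and let $M_m(f)=\int x^mf\,dx$. We fix $k\in[0,1)$ and assume throughout that

**(B1)** $\int z^kb(z,x,y)\,dz\le Ns^k$.

For $k=0$, this says that the number of fragments is bounded. A *datum* is a non-negative $f^{in}\in X:=X_k\cap X_1$ with $\varrho:=M_1(f^{in})>0$.

A *solution* on $[0,T)$ or $[0,T]$ is a non-negative $f$, continuous in time with values in $X_k$, such that for every $t$ we have $\int_0^t\iint s^kKff<\infty$ and
$$
\int\phi\,(f(t)-f^{in})\,dx=\frac12\int_0^t\!\!\iint\zeta_\phi Kff,\qquad \zeta_\phi(x,y)=\int\phi(z)b\,dz-\phi(x)-\phi(y),\tag{2}
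$$
for all measurable $\phi$ with $|\phi(x)|\le Cx^k$. Here $ff$ stands for $f(\sigma,x)f(\sigma,y)\,dx\,dy\,d\sigma$. The solution is *mass-conserving* if $M_1(f(t))\equiv\varrho$. These are the mass-conserving weak solutions of [GL] for $k=0$, and of [GJL] for $k>0$.

There is *no mass transfer* if, for some $\bar b\ge0$,
$$
b(z,x,y)=\bar b(z,x,y)+\bar b(z,y,x),\qquad \bar b(z,x,y)=0\ \text{ for }z>x,\qquad \int z\bar b(z,x,y)\,dz=x.\tag{3}
$$
The usual hypothesis in this case is

**(P)** (3) holds, and $\int z^k\bar b(z,x,y)^p\,dz\le Bx^{k+1-p}$ for $p=1$ and for some $p>1$.

We write $K_{\alpha,\beta}=x^\alpha y^\beta+x^\beta y^\alpha$, with $\alpha\le\beta$ and $\lambda=\alpha+\beta$.

### 1.2. Known results

* Giri and Laurençot [GL, Theorem 1.4] assume (P), $k=0$ and $K=K_{\alpha,\beta}$ with $0\le\alpha\le\beta\le1$. They obtain a mass-conserving solution, global if $\lambda\ge1$ and local if $\lambda<1$. They prove uniqueness among solutions with $M_{1+\beta}\in L^1(0,t)$, which gives well-posedness for data in $X_0\cap X_{1+\beta}$. They also exclude global solutions for $\lambda<1$, and state non-existence for $\alpha<0$, power-law $\bar b$ and data with a superlinear moment.
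* Giri, Jaiswal and Laurençot [GJL] treat (P) with $0<k\le\alpha\le\beta\le1$ and data in $X_k\cap X_{1+k}$. Their uniqueness class is $M_{1+k+\beta}\in L^1(0,t)$.
* Ali and Laurençot [AL] removed the growth restrictions for the discrete equation. For the continuous equation, Ali [A] allows arbitrary growth for product kernels $w(x)w(y)$, with $w$ non-decreasing. He assumes (P), $k=0$ and a superlinear moment of the datum. His solutions are global when $w(x)\le Cx^l$ near $0$ with $l>1/2$.
* With mass transfer, existence is known for $K\le C(x+y)$ [GL2], and for $K_{\alpha,\beta}$ with $0\le\alpha\le\beta\le1$, $\alpha\ne1$ [JG]. The kernel $xy$ is left open in [JG].

### 1.3. New results

We use two further hypotheses on $b$.

**(B2)** For each $R$, $\ \sup_{x+y\le R}\int_Ezb(z,x,y)\,dz\to0$ as $|E|\to0$.

**(B3)** For some $\delta>0$, $\ \int z\log z\;b(z,x,y)\,dz\le x\log x+y\log y-\delta s$.

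Without mass transfer we use

**(NT)** (3) holds, $\int z^k\bar b\,dz\le Bx^k$, and $\int_0^{\theta x}z\bar b\,dz\ge\eta x$ for some $\theta,\eta\in(0,1)$.

Hypothesis (P) implies all of these. Indeed, by Hölder's inequality it gives $\int_Ez\bar b\,dz\le(Bx)^{1/p}|E|^{1-1/p}$. This yields (B2), and it yields (NT) on taking $E=(\theta x,x)$ with $\theta$ close to $1$. In turn, (NT) implies (B1) and (B3), with $\delta=\eta\log(1/\theta)$.

Our hypotheses on $K$ are the following.

**(K1)** $\kappa(r):=\sup_{x+y\le r}K(x,y)/\min(x,y)^k$ is finite for each $r>0$.

**(K2)** Let $a_r(y)=\operatorname{ess\,sup}_{x<r}x^{-k}K(x,y)$ and $a=\lim_{r\to0}a_r$. For each $L>1$ there is $C_L$ such that
$$a(y)\le C_L\big(y^{1-k}+K(x,y)\big)\qquad\text{for } y\ge1,\ \ 1/L<x<L.$$

Neither condition limits the growth of $K$ at infinity. For $k=0$, (K1) says that $K$ is bounded on bounded sets. Condition (K2) holds if $x^{-k}K(x,y)$ is non-decreasing in $x$, or if it tends to $0$ as $x\to0$. In particular, $K_{\alpha,\beta}$ satisfies both conditions whenever $k\le\alpha\le\beta<\infty$.

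**Theorem 1 (existence).** *Assume (B1)–(B3), (K1) and (K2). For every datum there is a mass-conserving solution on an interval $[0,T_*)$ with*
$$
T_*\ge\frac c\varrho\int_0^{\bar r}\frac{dr}{r^k\kappa(r)},\qquad \bar r=\Big(\frac{\varrho}{M_k(f^{in})}\Big)^{1/(1-k)},
$$
*where $c=c(k,N,\delta)>0$ and $1/0=\infty$. If $T_*<\infty$, then $\limsup_{t\to T_*}M_k(f(t))=\infty$. In particular, the solution is global if*
$$
\int_0^1\frac{dr}{r^k\kappa(r)}=\infty.\tag{4}
$$

For example, take $b$ and $f^{in}$ exactly as in [GL]. Then every finite kernel that is non-decreasing in each variable and satisfies $\int_0^1dr/K(r,r)=\infty$ admits a global mass-conserving solution.

Theorem 1 covers the kernels of [GL], [GJL] and [A]. It removes the bound $\beta\le1$ of the first two, the product structure of the third, and the superlinear moments of the last two. The explicit lifespan in [GL, Theorem 1.4(b)] follows from the blow-up alternative and the differential inequality for $M_0$ used there.

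The standard example with mass transfer is
$$b_\nu(z,x,y)=(\nu+2)z^\nu s^{-\nu-1}\mathbf 1_{z<s},\qquad\nu>-2 .$$
It satisfies (B2), and it satisfies (B1) for $k>-\nu-1$. Since $\int z\log z\,b_\nu\,dz=s\log s-s/(\nu+2)$, it satisfies (B3) exactly when
$$\nu<\nu_*:=\frac1{\log2}-2\approx-0.557 .$$
For these $\nu$, Theorem 1 applies to $K=xy$ and to kernels of faster growth. It does not contain [GL2] or [JG], which allow $\nu$ up to $0$ for their smaller classes of kernels.

**Theorem 2 (sharpness).**

(a) *Assume (NT). Suppose that $K(x,y)\ge\frac yx\,\omega(x)$ for $y\le x$, where $\omega>0$ is non-decreasing and $\int_0^1dr/\omega(r)<\infty$. Then no datum has a global mass-conserving solution.*

(b) *Assume (NT) and $K=K_{\alpha,\beta}$ with $\alpha<0$. Then no datum has a solution, mass-conserving or not, on any time interval of positive length.*

(c) *Let $b=b_\nu$ with $\nu>\nu_*$. There are $k\in(0,1)$ and a kernel for which (B1), (B2), (K1), (K2) and (4) hold, but no datum has a global mass-conserving solution.*

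Thus, under (P) with $k=0$, the kernel $\omega(x)+\omega(y)$ with $\omega>0$ non-decreasing admits global mass-conserving solutions if and only if $\int_0^1dr/\omega=\infty$.

**Theorem 3 (uniqueness).** *Assume (NT) and $K=K_{\alpha,\beta}$ with $k\le\alpha\le\beta<\infty$. A datum has at most one mass-conserving solution on any time interval, in each of the following cases:*

1. *$\alpha<1$;*
2. *$\alpha=1$ and $\int x\log(1+x)f^{in}\,dx<\infty$;*
3. *$\alpha>1$ and $f^{in}\in X_\alpha$.*

**Theorem 4 (non-uniqueness).** *Let $k=0$ and $K=K_{1,1}=2xy$. There are a daughter distribution satisfying (P) and a datum with two distinct global mass-conserving solutions. This datum satisfies $\int x\log^\gamma(1+x)f^{in}\,dx<\infty$ for every $\gamma<1$.*

For $K_{\alpha,\beta}$, with $b$ and $f^{in}\in X_0\cap X_1$ as in [GL], these theorems decide existence for all real $\alpha\le\beta$.

| Exponents | Mass-conserving solutions |
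|---|---|
| $\alpha<0$ | None exist, even locally. |
| $\alpha\ge0$, $\lambda<1$ | There is a unique maximal solution, and its lifetime is finite. |
| $0\le\alpha<1$, $\lambda\ge1$ | There is a unique global solution. |
| $\alpha\ge1$ | There is a global solution, unique under the condition in Theorem 3. |

**Method.** We use Stewart's weak compactness method [S], as [GL] does. The dissipation of a superlinear weight was used in [A] to control large collisions. We use instead a family of weights of linear growth, one for each scale $R$. They bound the collisions above scale $R$ in terms of the mass alone, independently of $K$. Large $R$ gives compactness, and small $R$ gives the Osgood criterion.

Below, $C$ and $c$ denote positive constants that may change from line to line.

## 2. A Lyapunov function at every scale

In Sections 2 and 3 we assume the hypotheses of Theorem 1.

**Lemma 5.** *There are $\varepsilon\in(0,1-k)$ and $c_1>0$, depending only on $k,N,\delta$, such that $\phi_R(x)=x^{1+\varepsilon}/(R^\varepsilon+x^\varepsilon)$ satisfies*
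$$\zeta_{\phi_R}(x,y)\le-2c_1R^{1-k}s^k\,\mathbf 1_{s\ge R}\qquad\text{for all }x,y,R>0.$$

*Proof.* Fix $x,y$. Let $Z=\log(s/z)$, where $z$ has probability density $zb(z,x,y)/s$. Let $Y$ equal $\log(s/x)$ with probability $x/s$, and $\log(s/y)$ with probability $y/s$. Both variables are non-negative. By (B1), direct computation and (B3), respectively,
$$\mathbb Ee^{(1-k)Z}\le N,\qquad \mathbb Ee^{3Y/4}\le2,\qquad \mathbb EZ\ge\mathbb EY+\delta .$$

Let $G(u)=1/(1+e^{-u})$ and $\xi=\varepsilon\log(s/R)$. Then
$$\zeta_{\phi_R}=s\big(\mathbb EG(\xi-\varepsilon Z)-\mathbb EG(\xi-\varepsilon Y)\big).$$
Since $|(\log G')'|\le1$, for $h\ge0$ we have
$$h-\tfrac12h^2\le1-e^{-h}\le\frac{G(\xi)-G(\xi-h)}{G'(\xi)}\le e^h-1\le h+\tfrac12h^2e^h .$$
For $\varepsilon\le1/2$, it follows that
$$\zeta_{\phi_R}\le sG'(\xi)\Big(-\varepsilon\delta+\tfrac12\varepsilon^2\,\mathbb E\big[Z^2+Y^2e^{Y/2}\big]\Big).$$
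The last expectation is bounded in terms of $k$ and $N$. Hence $\zeta_{\phi_R}\le-\frac12\varepsilon\delta\,sG'(\xi)$ for small $\varepsilon$. If $s\ge R$, then $G'(\xi)\ge e^{-\xi}/4\ge(R/s)^{1-k}/4$. We may therefore take $c_1=\varepsilon\delta/16$. ∎

Whenever the $\phi_R$ are admissible test functions, Lemma 5 gives
$$
\int\phi_Rf(t)\,dx+c_1R^{1-k}\int_0^t\!\!\iint_{s\ge R}s^kKff\le\int\phi_Rf(0)\,dx\qquad\text{for all }R>0.\tag{5}
$$
Below scale $R$ we use the following consequence of (K1):
$$
s^kK(x,y)\le2\kappa(R)(xy)^k\qquad\text{for }s\le R.\tag{6}
$$

## 3. Proof of Theorem 1

**Lemma 6 (compactness).** *Let $\tau<\infty$, and let $K_n$ be either $K$ or $K\mathbf 1_{(1/n,n)^2}$. Let $f_n$ be a mass-conserving solution on $[0,\tau]$ for the kernel $K_n$. Assume that $f_n$ satisfies (5) with that kernel, that $M_k(f_n)\le A$, and that $f_n(0)\to f^{in}$ in $X$.*

*Then a subsequence converges weakly in $X$, for every $t\in[0,\tau]$, to a mass-conserving solution $f$ for the kernel $K$ and the datum $f^{in}$. This solution satisfies (5) and $M_k(f)\le A$.*

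*Proof.* We have $\phi_R\le x$ everywhere, $\phi_R\ge x/2$ on $[R,\infty)$, and $\phi_R\to0$ pointwise as $R\to\infty$. So (5) gives
$$
\lim_{R\to\infty}\sup_{n,t}\int_R^\infty xf_n(t)\,dx=0,\qquad \int_0^\tau\!\!\iint_{s\ge R}s^kK_nf_nf_n\le C_0R^{k-1}.\tag{7}
$$

*Step 1: uniform integrability.* Let $E\subset(0,L)$. Then $\int_Ezb\,dz\le NL^{1-k}s^k$. Since $\int_Ezb\,dz\le s$, we also have $\int_Ezb\,dz\le s^k(\int_Ezb\,dz)^{1-k}$. Test with $x\mathbf 1_E$, discard the loss term, and use (6) and (7):
$$
\int_Exf_n(t)\le\int_Exf_n(0)+CL^{1-k}R^{k-1}+\tau\kappa(R)A^2\Big(\sup_{s\le R}\int_Ezb\,dz\Big)^{1-k}.
$$
Take $R$ large and then $|E|$ small. By (B2), the family $\{f_n(t)\}_{n,t}$ is uniformly integrable on compact subsets of $(0,\infty)$. Consequently $\{f_n(t)\otimes f_n(t)\}_{n,t}$ is uniformly integrable on compact subsets of $(0,\infty)^2$.

By Egorov's theorem, a uniformly bounded sequence tending to zero pointwise on such a compact set has integrals against these families that tend to zero uniformly in $n$ and $t$.

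*Step 2: a bound involving $a$.* By (7) and the bound $\int_0^{1/L}xf_n\le AL^{k-1}$, there is $L>1$ such that $\int_{1/L}^Lf_n(t)\,dx\ge\varrho/(2L)$ for all $t$ and all large $n$. Average (K2) over $x\in(1/L,L)$ with weight $f_n(t,x)$. For $1<y\le R$ and large $n>\max(L,R)$, this gives
$$y^ka(y)\le C_L\Big(y+\frac{2L}\varrho\int s^kK_n(x,y)f_n(t,x)\,dx\Big).$$
Now use (7) at scale $1$. There is a constant $C_*$, *independent of $R$*, such that for each $R>1$ and all large $n$,
$$
\int_0^\tau\!\!\int_1^Ry^ka(y)f_n\,dy\,dt\le C_*.\tag{8}
$$

*Step 3: no concentration at the origin.* Put $e_n(t,r)=\int_0^rx^kf_n(t)\,dx$. Fix $\gamma>0$, and choose $R>1$ with $NC_0R^{k-1}\le\gamma$. On $[1,R]$, the functions $a_r$ with $r\le1$ are bounded by $\kappa(R+1)$ and decrease to $a$. By Step 1 there is $r_0\le1$ such that $\int_1^Ry^k(a_{r_0}-a)f_n(t)\,dy\le1$ for all $n,t$.

Let $0<r'<r\le r_0$ and $g_{r'}(x,y)=\int_0^{r'}z^kb\,dz\le Ns^k$. By (2) and symmetry,
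$$e_n(t,r')\le e_n(0,r')+\int_0^t\!\!\iint_{x\le y}g_{r'}K_nf_nf_n .$$
We split the integral into three regions.

* The region $y>R$ contributes at most $\gamma$, by (7).
* On $r\le x\le y\le R$, the functions $g_{r'}K$ are uniformly bounded and tend to zero pointwise as $r'\to0$. By Step 1, this region contributes at most $\gamma$ when $r'$ is small.
* On $x<r$, $x\le y\le R$, we have $g_{r'}\le2Ny^k$. Moreover $K\le\kappa(2)x^k$ if $y\le1$, and $K\le a_{r_0}(y)x^k$ almost everywhere if $y>1$.

Also $\sup_ne_n(0,r')\le\gamma$ for small $r'$. So for each $r\le r_0$ there is $r'<r$, independent of $n$ and $t$, such that
$$
e_n(t,r')\le3\gamma+\int_0^t\Lambda_n(\sigma)e_n(\sigma,r)\,d\sigma,\qquad \Lambda_n=2N\Big(\kappa(2)A+1+\int_1^Ry^kaf_n\,dy\Big).
$$
By (8), $\int_0^\tau\Lambda_n\le\Lambda$ for large $n$, where $\Lambda$ does not depend on $\gamma$. Iterating with $r_{j+1}=r_j'$, starting from $e_n(t,r_0)\le A$, we get
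$$e_n(t,r_j)\le3\gamma e^\Lambda+A\Lambda^j/j!\,.$$
Since $j$ and $\gamma$ are arbitrary, $\lim_{r\to0}\limsup_n\sup_te_n(t,r)=0$.

*Step 4: the limit.* By (7), Steps 1 and 3, and the Dunford–Pettis theorem, $\{f_n(t)\}_n$ is relatively weakly compact in $X$ for each $t$. By (2), (6) and (7),
$$\|f_n(t)-f_n(t')\|_k\le C\kappa(R)A^2|t-t'|+CR^{k-1}\qquad\text{for every }R .$$
Thus the $f_n$ are equicontinuous in $X_k$. A diagonal argument gives a subsequence with $f_n(t)\rightharpoonup f(t)$ in $X$ for every $t$. The limit is non-negative, continuous in $X_k$, has mass $\varrho$, and satisfies $M_k(f)\le A$.

For each $t$, $f_n(t)\otimes f_n(t)$ converges weakly to $f(t)\otimes f(t)$ in $L^1((xy)^kdx\,dy)$. Let $|\phi|\le Cx^k$, so that $|\zeta_\phi|\le Cs^k$. By (6), the functions $s^kK_n/(xy)^k$ and $\zeta_\phi K_n/(xy)^k$ are uniformly bounded on $\{s\le R'\}$, and they converge pointwise. Hence the collision integrals in (2) and (5), restricted to $s\le R'$, converge for each time and boundedly in time.

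Letting $R'\to\infty$ gives (5) for $f$. Therefore the part $s>R'$ of the collision integral in (2) is $O(R'^{\,k-1})$, both for $f_n$ and for $f$. It follows that $f$ is a solution. ∎

Set $C_1=\max\{1,N/(2c_1)\}$.

**Proposition 7 (local existence).** *Let $A\ge M_k(f^{in})$ and $R=(C_1\varrho/A)^{1/(1-k)}$. If $\tau<\infty$ and $4NA\kappa(R)\tau\le1$, there is a mass-conserving solution on $[0,\tau]$ satisfying (5) and $M_k(f)\le4A$.*

*Proof.* Let $Q_n$ be the right-hand side of (1) for the bounded kernel $K_n=K\mathbf 1_{(1/n,n)^2}$. By (B1), it is a continuous quadratic map on $X$, with $\|Q_n(g)\|_X\le C_n\|g\|_1^2$. On any ball of $X$, the map $g\mapsto Q_n(g)+Cg$ preserves positivity if $C$ is large. Picard iteration therefore gives a non-negative local solution $f_n$ with datum $f^{in}$, of class $C^1$ in $X$.

For this solution, (2) holds whenever $|\phi|\le C(x^k+x)$. So $f_n$ conserves mass and satisfies (5). By the bound on $Q_n$, it is global.

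Test with $x^k$. Using (5) for $s\ge R$ and (6) for $s<R$, we obtain
$$M_k(f_n(t))\le A+C_1\varrho R^{k-1}+N\kappa(R)\int_0^tM_k(f_n)^2\,d\sigma .$$
Since $C_1\varrho R^{k-1}=A$, this gives $M_k(f_n(t))\le2A/(1-2NA\kappa(R)t)\le4A$ on $[0,\tau]$. Lemma 6 completes the proof. ∎

*Proof of Theorem 1.* For $i\ge0$ put
$$A_i=4^iM_k(f^{in}),\qquad R_i=\Big(\frac{C_1\varrho}{A_i}\Big)^{1/(1-k)},\qquad \tau_i=\frac1{4NA_i\kappa(R_i)}=\frac{R_i^{1-k}}{4NC_1\varrho\,\kappa(R_i)} ,$$
with $\tau_i=1$ if $\kappa(R_i)=0$.

Start at $t_0=0$. Given the solution up to time $t_j$, let $i_j$ be the least $i\ge0$ with $M_k(f(t_j))\le A_i$. Proposition 7 extends the solution to $t_{j+1}=t_j+\tau_{i_j}$. We have $i_0=0$ and $i_{j+1}\le i_j+1$.

Let $T_*=\lim t_j$, and suppose that $T_*<\infty$. Then each index occurs only finitely often, so $i_j\to\infty$. Hence $M_k(f(t_j))\to\infty$, and every index occurs at least once. Thus $T_*\ge\sum_i\tau_i$. Since $\kappa$ is non-decreasing, this forces $\kappa(R_i)>0$ for all $i$, and
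$$\int_{R_{i+1}}^{R_i}\frac{dr}{r^k\kappa(r)}\le\frac{3R_{i+1}^{1-k}}{(1-k)\kappa(R_{i+1})}=\frac{12NC_1\varrho}{1-k}\,\tau_{i+1}.$$
Summing over $i$ and using $R_0\ge\bar r$ proves the theorem. ∎

## 4. Proof of Theorem 2

For a solution $f$, write
$$I(t,r)=\int_0^rxf(t)\,dx,\qquad J(t,r)=\int_r^\infty xf(t)\,dx.$$
Assume (NT) and test with $x\mathbf 1_{(0,r]}$. For $t<t'$,
$$
I(t',r)-I(t,r)=\int_t^{t'}\!\!\iint_{x>r}\Big(\int_0^rz\bar b\,dz\Big)Kff\ \ge\ \eta\int_t^{t'}\!\!\iint_{r<x\le r/\theta}xKff.\tag{9}
$$
Thus $I$ is non-decreasing in time, and $J$ is non-increasing in time if mass is conserved. This monotonicity appears in [EP] and [GL, Lemma 2.3].

**(a)** Choose $L$ with $I(0,L)\ge\varrho/2$. Apply (9) on $[0,t]$, divide by $\omega(r)$, and integrate over $r\in(0,L)$. Since $\int_{\theta x}^xdr/\omega(r)\ge(1-\theta)x/\omega(x)$, we obtain
$$
\varrho\int_0^L\frac{dr}{\omega(r)}\ge\eta(1-\theta)\int_0^t\!\!\iint_{y\le x\le L}xy\,ff=\frac{\eta(1-\theta)}2\int_0^tI(\sigma,L)^2d\sigma\ge\frac{\eta(1-\theta)\varrho^2}8\,t .
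$$
So $t$ is bounded.

**(b)** Suppose that $f$ is a solution on $[0,T]$. By continuity, after decreasing $T$ we have $M_\beta(f(t))\ge c>0$ on $[0,T]$. Since $K\ge x^\alpha y^\beta$, (9) gives
$$\int_t^{t'}\big[I(\sigma,r/\theta)-I(\sigma,r)\big]d\sigma\le Cr^{|\alpha|}I(t',r).$$
Replace $r$ by $\theta^jr$, use $I(t',\theta^jr)\le I(t',r)$, and sum over $j\ge0$. By monotonicity in time,
$$
(t'-t)\,I(t,r/\theta)\le C_2r^{|\alpha|}I(t',r).\tag{10}
$$

Put $t_0=T/2$ and $t_{j+1}=t_j+C_2(\theta^jr)^{|\alpha|}$, with $r$ so small that all $t_j\le T$. By (10), $I(t_j,\theta^{j-1}r)\le I(t_{j+1},\theta^jr)$. Hence
$$I(T/2,r/\theta)\le I(T,\theta^jr)\to0\qquad(j\to\infty).$$
So $I(t,r)=0$ for $t\le T/2$. By (10) and induction, $I(t,\theta^{-j}r)=0$ for all $t<T/2$ and all $j\ge0$. This contradicts $\varrho>0$.

*Remark.* The non-existence proof in the arXiv version of [GL] (Lemma 7.1) relies on the convergence of $\sum_l(l+1)^{1-m}\exp(-cl^{-\nu-2})$ with $m<1$ and $\nu>-1$. The terms of this series do not tend to zero. The argument above is independent of that proof.

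**(c)** We adapt the size-shell argument for gelation in Smoluchowski's equation; see [J, EMP]. On the diagonal $x=y$ we have $\zeta_{x^m}=s^mF(m)$, where
$$F(m)=\frac{\nu+2}{\nu+m+1}-2^{1-m}.$$
Here $F(1)=0$ and $F'(1)=\log2-1/(\nu+2)>0$. So we can choose $k\in(0,1)$ with $F(k)<0$. By continuity and homogeneity, there is $q>1$ such that $\zeta_{x^k}\le-cs^k$ whenever $1/q\le x/y\le q$.

Take $K=s^2\mathbf 1_{1/q\le x/y\le q}$. Then $\kappa(r)\le Cr^{2-k}$ and $a=0$, so all the listed hypotheses hold.

Suppose that $f$ is global and mass-conserving. For $j\in\mathbb Z$, let $m_j(t)=\int_{q^j}^{q^{j+1}}xf(t)\,dx$. Testing with $x^k$ and using $s^2\ge xy$ gives
$$M_k(f(t))\le M_k(f^{in}),\qquad\int_0^\infty\sum_jq^{jk}m_j(t)^2\,dt<\infty .$$
Choose $j_0$ with $q^{j_0(1-k)}M_k(f^{in})\le\varrho/2$. Then $\sum_{j\ge j_0}m_j(t)\ge\varrho/2$ for all $t$. Since $\sum_{j\ge j_0}q^{-jk}<\infty$, the Cauchy–Schwarz inequality gives $\sum_jq^{jk}m_j(t)^2\ge c>0$ for all $t$. This is a contradiction. ∎

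## 5. Proof of Theorem 3

**Lemma 8.** *Assume (NT) and $K=K_{\alpha,\beta}$, with $k\le\alpha\le\beta$ and $\beta>0$. Let $f$ be a mass-conserving solution on $[0,t_0]$ with $\inf_tM_\alpha(f(t))>0$. Then*
$$J(t,r)\le2e^{-cr^\beta t}J(0,r).$$
*In particular, all moments of order at least $k$ are bounded on compact subsets of $(0,t_0]$.*

*Proof.* Since $K\ge x^\beta y^\alpha$ and $I+J=\varrho$, (9) gives
$$\int_t^{t'}\big[J(\sigma,r)-J(\sigma,r/\theta)\big]d\sigma\le Cr^{-\beta}J(t,r).$$
Replace $r$ by $\theta^{-j}r$ and sum over $j\ge0$. This gives $(t'-t)J(t',r)\le C'r^{-\beta}J(t,r)$. So the non-increasing function $J(\cdot,r)$ is at least halved on each time interval of length $2C'r^{-\beta}$, which proves the bound. The last assertion follows from
$$M_p(f(t))=(p-1)\int_0^\infty r^{p-2}J(t,r)\,dr,\qquad p>1.\qquad∎\tag{11}$$

We now prove the theorem. If $\beta=0$, then $k=\alpha=0$. The right-hand side of (1) is then locally Lipschitz on $X_0$, and uniqueness follows. So assume $\beta>0$.

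In each of the three cases of the theorem,
$$
\int_1^\infty r^{\alpha-2}J(0,r)\,dr<\infty.\tag{12}
$$
This condition persists at later times, because $J$ is non-increasing in time. By continuity, it suffices to show that two mass-conserving solutions $f_1,f_2$ with the same datum agree for small $t$.

Choose $t_0\le1$ such that $M_\alpha(f_i)\ge c>0$ on $[0,t_0]$. Put
$$\mu=\max(\alpha,1),\qquad\ell=t^{-1/\beta}\ge1,\qquad h=f_1-f_2,\qquad u_p=\|h\|_p,\qquad M_p=M_p(f_1+f_2).$$
The bound $J(t,\cdot)\le J(0,\cdot)$ gives $\int_R^\infty x^\mu f_i(t)\le\int_R^\infty x^\mu f^{in}$. Hence each $f_i$ is continuous in $X_p$ for $k\le p\le\mu$. In particular,
$$U(t):=\sup_{[0,t]}(u_\alpha+u_\mu)$$
is finite, and $u_\alpha(0+)=u_\mu(0+)=0$.

*Step 1: moments.* Lemma 8 and (11) give
$$
M_p\le C_p\,\ell^{(p-\mu)_+}\qquad(p\ge k).\tag{13}
$$
For $p\le\mu$ this is the boundedness just noted. For $p>\mu$, use $J(0,r)\le\varrho$ if $\alpha\le1$. If $\alpha>1$, use (12) and $r^{p-\alpha}e^{-cr^\beta t}\le C\ell^{p-\alpha}$.

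If $\alpha\ge1$ and $p>\alpha$, Fubini's theorem and (12) also give
$$
\int_0^{t_0}\ell^{\alpha-p}M_p\,\frac{dt}t\le C\int_0^\infty r^{p-2}\min(1,r^{\alpha-p})J(0,r)\,dr<\infty.\tag{14}
$$

*Step 2: differential inequalities.* Let $m\ge k$. On compact subsets of $(0,t_0]$, the gain and loss terms of (1) are bounded in $X_m$. So (1) holds there in integrated form in $X_m$, and $u_m$ is absolutely continuous with $u_m'=\int x^m\operatorname{sign}(h)\,\partial_th\,dx$.

Write $f_1(x)f_1(y)-f_2(x)f_2(y)=h(x)f_1(y)+f_2(x)h(y)$ and $B_m(x,y)=\int z^m\bar b\,dz$. Then
$$u_m'\le\iint(B_m-x^m)K\,|h(x)|f_1(y)+\iint(B_m+x^m)K\,f_2(x)|h(y)| .$$
By (NT), $B_m\le Bx^m$ and $B_1=x$. For $m>1$, (NT) also gives $B_m\le\big(1-\eta(1-\theta^{m-1})\big)x^m$. With $\Sigma_m=M_{m+\alpha}u_\beta+M_{m+\beta}u_\alpha$, we obtain
$$
u_m'\le\begin{cases}C(\Sigma_m+u_{m+\alpha}M_\beta+u_{m+\beta}M_\alpha),&k\le m<1,\\ 2\Sigma_1,&m=1,\\ 2\Sigma_m-c\,u_{m+\beta},&m>1.\end{cases}\tag{15}
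$$

*Step 3: smoothing of the difference.* We claim that
$$
u_m(t)\le C_m\,\ell^{(m-\mu)_+}U(t)\qquad(m\ge\alpha).\tag{16}
$$
This is clear for $m\le\mu$. For $m>\mu$, put $v=\ell^{\mu-m}u_m$, which is bounded by (13). Since $t=\ell^{-\beta}$, (13) and (15) give
$$(tv)'\le Cu_\alpha+\int W|h|\,dx,\qquad W=C\ell^\mu\Big(\frac x\ell\Big)^m+C\ell^\alpha\Big(\frac x\ell\Big)^\beta-c\,\ell^\mu\Big(\frac x\ell\Big)^{m+\beta}.$$
As $\ell^\alpha\le\ell^\mu$, there is $D$, independent of $t$, such that $W\le0$ for $x\ge D\ell$. For $x\le D\ell$ we have $W\le C(x^\mu+x^\alpha)$, because $m\ge\mu$ and $\beta\ge\alpha$. Hence $(tv)'\le CU$. Since $tv\to0$ as $t\to0$ and $U$ is non-decreasing, $v(t)\le CU(t)$. This proves (16).

*Step 4: the case $\alpha\ge1$.* By (15) and (16),
$$u_\alpha'\le C\big(\ell^{\beta-\alpha}M_{2\alpha}+M_{\alpha+\beta}\big)U .$$
The bracket is integrable on $(0,t_0)$, by (14) with $p=2\alpha$ and $p=\alpha+\beta$. So $U(t)\le\frac12U(t)$ for small $t$, and $U(t)=0$ there.

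*Step 5: the case $\alpha<1$.* By (13), (15) and (16),
$$u_\alpha'\le C\big(\ell^{(2\alpha-1)_++(\beta-1)_+}+\ell^{(\alpha+\beta-1)_+}\big)U .$$
Both exponents are strictly less than $\beta$, since $\alpha<1$, $\alpha\le\beta$ and $\beta>0$. Integrating gives $u_\alpha(t)\le Ct^\gamma U(t)$ for some $\gamma>0$.

Next, (13) and (15) give
$$u_1'\le C\big(\ell^\alpha u_\beta+t^{-1}u_\alpha\big).$$
The second term is at most $Ct^{\gamma-1}U$. If $\alpha=\beta$, the two terms coincide. If $\alpha<\beta$, the first term is at most $C\ell^{\alpha+(\beta-1)_+}U$, and this exponent is again less than $\beta$. Integrating, we get $U(t)\le Ct^{\gamma'}U(t)$ for some $\gamma'>0$. So $U(t)=0$ for small $t$. ∎

## 6. Proof of Theorem 4

We divide sizes into two classes, "healthy" and "infected", so that infection spreads by collision. Starting from a healthy datum, one solution stays healthy. In the other, infection enters from infinite size at $t=0$.

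**The example.** Let
$$H=\bigcup_{j\in\mathbb Z}(4^j,2\cdot4^j],\qquad S=(0,\infty)\setminus H .$$
Put $E(x,y)=H$ if both $x$ and $y$ lie in $H$, and $E(x,y)=S$ otherwise. Define
$$\bar b(z,x,y)=\frac{x}{z^2\log2}\,\mathbf 1_{(x/4,x)\cap E(x,y)}(z).$$
Each of $H$ and $S$ meets $(x/4,x)$ in a set of $dz/z$-measure $\log2$. Hence $\int z\bar b\,dz=x$ and $\int\bar b\,dz\le4$. Also $\bar b\le16/(x\log2)$, so (P) holds.

Take
$$f^{in}(x)=\frac{400}{x^2\log^2x}\,\mathbf 1_{H\cap(x_0,\infty)}(x),$$
with $x_0>1$ chosen so that $\varrho=1$. This datum has the stated integrability, and
$$J^{in}(r):=\int_r^\infty xf^{in}\,dx\sim\frac{200}{\log r}\qquad(r\to\infty).$$

**The first solution.** The functions vanishing on $S$ form a closed, hence weakly closed, subspace of $X$. Each map $Q_n$ in the proof of Proposition 7 sends this subspace into itself. So the global solution constructed in Section 3 vanishes on $S$ at all times.

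**The second solution.** Fix $g\ge0$ of mass one, vanishing outside $(2,4]\subset S$. For $n\ge10$, let $f_n$ be the solution from Proposition 7 with datum $(1-\frac1n)f^{in}+\frac1ng$. We can take these solutions on a common interval $[0,\tau]$. They satisfy the hypotheses of Lemma 6 with $K_n=K$. Write $J_n$ for their mass tails.

First we bound $J_n$ from below. For $\phi(x)=\min(x,r)$, the quantity $\int\phi\,\bar b\,dz-\phi(x)$ vanishes if $x\le r$, and is at most $3r$ if $x>r$. Thus
$$\frac d{dt}\int\min(x,r)f_n\,dx\le6rJ_n(t,r)\le6rJ_n(0,r).$$
By mass conservation,
$$J_n(t,r)\ge\int(x-r)_+f_n(t)\,dx\ge\tfrac12J_n(0,2r)-6rt\,J_n(0,r).$$
Take $r=1/(48t)$. For $r\ge4$, the right-hand side equals $(1-\frac1n)\big(\frac12J^{in}(2r)-\frac18J^{in}(r)\big)$. The second factor is asymptotic to $75/|\log t|$ as $t\to0$. So there is $t_1\in(0,\min(\tau,1))$, independent of $n$, such that
$$
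J_n\Big(t,\frac1{48t}\Big)\ge2w(t)\quad\text{for }0<t\le t_1,\qquad w(t):=\frac{25}{|\log t|}.\tag{17}
$$

Now let $i_n(t)=\int_Sxf_n(t)\,dx$. As in Section 5, $f_n$ is continuous in $X_1$, so $i_n$ is continuous, with $i_n(0)=1/n$. Since $M_1(f_n)=1$, Lemma 8 applies. Hence, for $t>0$, $f_n$ is continuous in $X_2$, and $x\mathbf 1_S$ is an admissible test function by dominated convergence. Because
$$\int_Sz\bar b\,dz-x\mathbf 1_S(x)=x\,\mathbf 1_H(x)\mathbf 1_S(y),$$
we have $i_n\in C^1((0,\tau])$ and, for every $r>0$,
$$i_n'=2i_n\int_Hx^2f_n\,dx\ge2r\,i_n\big(J_n(t,r)-i_n\big).$$
By (17), on $(0,t_1]$,
$$i_n'\ge\frac{i_n(2w-i_n)}{24t},\qquad\text{whereas}\qquad w'=\frac{w^2}{25t}.$$

We have $i_n(0)>0=w(0+)$. At a first time where $i_n=w$, we would have $i_n'\ge w^2/(24t)>w'$, which is impossible. Therefore $i_n>w$ on $(0,t_1]$ for every $n$.

By Lemma 6, a subsequence of $(f_n)$ converges to a mass-conserving solution $\tilde f$ with datum $f^{in}$. It satisfies
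$$\int_Sx\tilde f(t)\,dx\ge\frac{25}{|\log t|}>0\qquad(0<t\le t_1).$$
Theorem 1 extends $\tilde f$ to all times. It differs from the first solution, which vanishes on $S$. ∎
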